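# Strong order 2 in time and 3/2 in space for the semilinear wave equation with space-time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Gan and Tang approximated the one-dimensional semilinear wave equation with additive space-time white noise with strong error $O(N^{-1/2+\epsilon}+\tau^{1-\epsilon})$, using $N$ Fourier modes and time step $\tau$. Under the same hypotheses and with the same random variables, we give an explicit scheme with error $O(N^{-1/2}+\tau^{2})$. The term $N^{-1/2}$ comes only from the high modes of the linear solution. Apart from these, the error is $O(N^{-3/2}+\tau^2)$. There is no logarithmic loss and no step-size restriction. For every nonlinearity that is not affine in $u$, neither exponent can be improved by any method using the same random variables.

## 1. Results

### 1.1 Setting

Let $\Box=\partial_t^2-\partial_x^2$ and let $\dot W$ be space-time white noise. We consider
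$$\Box u=f(x,u)+\dot W\ \text{ on }(0,T]\times(0,1),\qquad u|_{x=0,1}=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,v_0).$$
Put $\omega_k=\pi k$ and $e_k=\sqrt2\sin\omega_kx$. Let $\|\cdot\|$ be the norm of $L^2=L^2(0,1)$, and let $\|\varphi\|_{\dot H^\gamma}^2=\sum_k\omega_k^{2\gamma}\langle\varphi,e_k\rangle^2$. Let $P_N$ be the projection onto $e_1,\dots,e_N$, and $P_N^\perp=I-P_N$. The norms of $L^p(\Omega)$ and $L^p(\Omega;V)$ are written $\|\cdot\|_p$ and $\|\cdot\|_{p,V}$.

We use the hypotheses of [WGT]. The function $f$ is smooth on $[0,1]\times\mathbb R$, with
$$|f(x,z)|\le L(1+|z|),\qquad |f_z|,\ |f_{xz}|,\ |f_{zz}|\le L .$$
The data are $\mathcal F_0$-measurable, and $D:=1+\|u_0\|_{\dot H^1}+\|v_0\|$ belongs to $L^4(\Omega)$.

We enlarge $L$ so that $|f_x(x,0)|\le L$. Then $|f_x|\le L(1+|z|)$. In Sections 1–5, constants $C$ depend only on $T$ and $L$, and $C_p$ may also depend on $p$.

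Let $E(t)$ be the unitary wave group on $H=L^2\times\dot H^{-1}$. Put $B\varphi=(0,\varphi)$ and $F(\varphi)=f(\cdot,\varphi(\cdot))$. Then $X=(u,\partial_tu)$ satisfies
$$X(t)=X^{\rm lin}(t)+\int_0^tE(t-s)BF(u(s))\,ds,\qquad X^{\rm lin}(t)=E(t)X(0)+\int_0^tE(t-s)B\,dW(s).$$
The first component of $X^{\rm lin}$ is $Z=\bar u+O$, where $\bar u$ is the free wave and $O$ is the stochastic convolution. Both are continuous in $(t,x)$ and vanish at $x=0,1$.

### 1.2 Previous results

Walsh [Wa] showed that schemes based on increments of the noise cannot exceed order $1/2$. See also [CLS, ACLW] for trigonometric methods of this kind. Following [JK], Wang, Gan and Tang [WGT, Theorem 4.1] sampled the stochastic convolution exactly and obtained the mean-square error $O(N^{-1/2+\epsilon}+\tau^{1-\epsilon})$. To my knowledge, $1-\epsilon$ has remained the best proved temporal order for this equation.

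Strong temporal orders above one are known for spatially more regular noise [LD, CP]. Weak orders up to two are known for trace-class noise [CJLS]. Liu and Deng [LD] also gain one order in space by discretising $u-O$, but they insert a more finely resolved $O$ into the nonlinearity.

For the heat equation with white noise, Djurdjevac, Gerencsér and Kremp [DGK] proved temporal order $1-\epsilon$, with a matching lower bound for a linear $f$. Anzeletti, Gerencsér and Kremp [AGK] recently obtained the error $N^{-3/2+\epsilon}+\tau^{1-\epsilon}$ for that equation on a grid, by sampling point values of $O$.

### 1.3 The scheme and the theorems

Let $\tau=T/M$ and $t_m=m\tau$. With $\mathsf g$ a standard normal variable, define
$$\sigma_N^2(t)=\frac{t}{2\pi^2N},\qquad f_N(t,x,z)=\mathbb E f\big(x,z+\sigma_N(t)\mathsf g\big),\qquad F_{N,t}(\varphi)=f_N(t,\cdot,\varphi(\cdot)).$$
This replaces the discarded modes by their average effect. For the sine-Gordon equation, $f=-\sin z$ and $f_N=-e^{-t/(4\pi^2N)}\sin z$.

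Define $X^m=(u^m,v^m)$ by $X^0=P_NX(0)$ and
$$X^{m+1}=E(\tau)\Big[X^m+\tfrac\tau2BP_NF_{N,t_m}(u^m)\Big]+\int_{t_m}^{t_{m+1}}\!E(t_{m+1}-s)BP_N\,dW(s)+\tfrac\tau2BP_NF_{N,t_{m+1}}(u^{m+1}).\tag{1}$$
The last term changes only the velocity. The scheme is therefore explicit, with one new evaluation of the nonlinearity per step. It uses exactly the $2NM$ Gaussian variables of [WGT]. As there, the projection of the nonlinearity is taken to be exact.

**Theorem 1.** Let $p\ge2$ and $D\in L^{2p}(\Omega)$. The following hold for all $N,M\ge1$ and $0\le m\le M$.

(a) The computed modes satisfy
$$\|P_NX(t_m)-X^m\|_{p,H}\le C_p\|D\|_{2p}^2\,(N^{-3/2}+\tau^2).$$

(b) The same bound holds for $\|X(t_m)-X^m-P_N^\perp X^{\rm lin}(t_m)\|_{p,H}$ and for $\|u(t_m)-u^m\|_{p,\dot H^{-1}}$.

(c) The full error satisfies
$$\|X(t_m)-X^m\|_{p,H}\le C_p\|D\|_{2p}^2\,(N^{-1/2}+\tau^2).$$

If $f_N$ is replaced in (1) by a function within uniform distance $\delta$ of it, these bounds increase by at most $C\delta$.

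For $p=2$ the hypotheses are exactly those of [WGT]. Since $|f_N-f|\le L\sigma_N^2/2$, part (c) also holds with $f$ in place of $f_N$. If $f_{zzz}$ is bounded, the rates in (a) and (b) hold with the two-point average $\frac12[f(x,z+\sigma_N)+f(x,z-\sigma_N)]$.

As in [WGT], measure cost by the number of Gaussian variables. An $L^2$ error $\varepsilon$ at all grid times then costs $O(\varepsilon^{-5/2})$, compared with about $\varepsilon^{-3}$ in [WGT]. An error $\varepsilon$ for $u$ in $\dot H^{-1}$, or for $u-Z$ in $L^2$, costs $O(\varepsilon^{-7/6})$.

For the lower bounds, put
$$\mathcal T_M=\sigma\big(X^{\rm lin}(t_m):m\le M\big),\qquad \mathcal S_N=\sigma\big(X^{\rm lin}(T),\ P_NW(t):t\le T\big).$$

**Theorem 2.** Let the data be deterministic, and put $Y_j=\langle u(T),e_j\rangle$.

(a) If $f_z\not\equiv0$, then $\displaystyle\liminf_{M\to\infty}\tau^{-2}\|Y_1-\mathbb E[Y_1|\mathcal T_M]\|_2>0$.

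(b) If $f_{zz}\not\equiv0$, then $\displaystyle\liminf_{N\to\infty}N^{3/2}\|Y_j-\mathbb E[Y_j|\mathcal S_N]\|_2>0$ for some $j$.

Every function of $X^{\rm lin}(T)$ and the random variables in (1) is measurable for both $\mathcal T_M$ and $\mathcal S_N$. So when $f_{zz}\not\equiv0$, the rates in Theorem 1(a) and (b) are optimal among all such methods.

### 1.4 Method and credit

In null coordinates $\xi=t+x$ and $\eta=t-x$, and for $f=f(z)$, one has formally
$$\Box f(Z)=f'(Z)\dot W+4f''(Z)\,\partial_\xi Z\,\partial_\eta Z .$$
The last two factors are locally white noises in different variables. We show that $\Box f(Z)$ can therefore be tested against bounded functions, up to a logarithm in the spatial frequency. This gives second order for the trapezoidal rule.

To use only a bound on $f''$, we apply the forward–backward martingale decomposition of [LZ, FPS] in each null direction. Its use to save a derivative is as in [Sh], and time reversal of the Brownian sheet is studied in [DW].

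The Girsanov reduction to a Gaussian process follows [DGK]. We combine it with exponential tails so that four moments of the data suffice. Without noise and with $f_N=f$, scheme (1) is Deuflhard's method [De], analysed for wave equations in [Ga]. Adding the linear high modes afterwards, as in Theorem 1(b), appears for deterministic equations in [CLLY].

We use two standard inequalities, both for $p\ge2$.

* **(BDG)** [CK]. A continuous martingale $\mathsf M$ started at $0$ satisfies $\|\mathsf M_t\|_p\le2\sqrt p\,\|\langle \mathsf M\rangle_t^{1/2}\|_p$.
* **(Maurey–Pisier)** [Pi]. Let $z,z'$ be independent copies of a centred Gaussian vector, and let $\Psi$ be a Lipschitz, Gateaux differentiable map into a Hilbert space $V$. Then $\|\Psi(z)-\mathbb E\Psi(z)\|_{p,V}\le\frac\pi2\|\Psi'(z)z'\|_{p,V}$.

## 2. Reduction to the linear solution

Let $\sum''$ denote a sum whose first and last terms are halved, taken to be zero when $m=0$. The trapezoidal error is
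$$\mathcal Q_m[g]=\tau\sum_{j=0}^m{}''g(t_j)-\int_0^{t_m}g(t)\,dt .$$
For $w\in C([0,T];L^2)$ define three defects:
$$\mathcal A_m(w)=\big\|\mathcal Q_m[E(-\cdot)BF(w(\cdot))]\big\|_H,$$
$$\mathcal B_t(w)=\|F(w(t))-F_{N,t}(P_Nw(t))\|_{\dot H^{-1}},\qquad \mathcal C_t(w)=\|P_N^\perp F(w(t))\|_{\dot H^{-1}}.$$

**Proposition 3.** Let the data be deterministic and put $D_p=(D^2+p)^{1/2}$. For all $p\ge2$, $m\le M$ and $t\le T$,
$$\|\mathcal A_m(Z)\|_p\le C\tau^2D_p^2,\qquad \|\mathcal B_t(Z)\|_p+\|\mathcal C_t(Z)\|_p\le CN^{-3/2}D_p^2 .$$

This is proved in Sections 3–5. The linear growth in $p$ lets us pass from $Z$ to $u$.

**Lemma 4.** Let the data be deterministic. Let $\Phi\ge0$ be measurable on $C([0,T];L^2)$, with $\|\Phi(Z)\|_p\le D_p^2$ for all $p\ge2$. Then $\|\Phi(u)\|_p\le C_pD^2$.

*Proof.* Markov's inequality gives $\mathbb P(\Phi(Z)>e(D^2+p))\le e^{-p}$ for $p\ge2$. Hence $V=\frac12(\Phi/e-D^2)$ satisfies $\mathbb Ee^{V(Z)}\le4$.

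By Gronwall's lemma, $\sup_t\|F(u(t))\|\le C(D+\sup_t\|O(t)\|)$. By Fernique's theorem, $\mathbb E\exp(c\sup_t\|F(u(t))\|^2)<\infty$ for some $c>0$. Girsanov's theorem [DZ, Chapter 10] therefore applies. The variable
$$\mathcal E=\exp\Big(-\int_0^T\langle F(u),dW\rangle-\frac12\int_0^T\|F(u)\|^2dt\Big)$$
has mean one, and under $\mathcal E\,d\mathbb P$ the process $u$ has the law of $Z$.

Thus $\mathbb Ee^{V(u)+\log\mathcal E}\le4$, which gives $\|(V(u)+\log\mathcal E)_+\|_p\le C_p$. By (BDG), $\|\log\mathcal E\|_p\le C_pD^2$. The claim follows from $\Phi=e(D^2+2V)$. ∎

*Proof of Theorem 1.* Condition on the data, which are independent of $W$. Proposition 3 and Lemma 4 give
$$\|\mathcal A_m(u)\|_p\le C_p\|D\|_{2p}^2\tau^2,\qquad \|\mathcal B_t(u)\|_p+\|\mathcal C_t(u)\|_p\le C_p\|D\|_{2p}^2N^{-3/2}.$$
Iterating (1) and subtracting the mild equation yields
$$X^m-P_NX(t_m)=\tau\sum_{j=0}^m{}''E(t_m-t_j)BP_N\big[F_{N,t_j}(u^j)-F_{N,t_j}(P_Nu(t_j))\big]+r_m,$$
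where $\|r_m\|_H\le\mathcal A_m(u)+\tau\sum_{j\le m}\mathcal B_{t_j}(u)$. Changing $f_N$ by at most $\delta$ adds $C\delta$ to this bound.

The map $F_{N,t}$ is $L$-Lipschitz on $L^2$, and the term $j=m$ has zero first component. The discrete Gronwall lemma therefore proves (a) for the first component. Inserting that bound into the identity proves (a) in $H$.

Next,
$$\|P_N^\perp(X-X^{\rm lin})(t)\|_H\le\int_0^t\mathcal C_s(u)\,ds,\qquad \|P_N^\perp X^{\rm lin}(t)\|_{p,H}\le C_p\|D\|_pN^{-1/2}.$$
Together with $\|P_N^\perp\varphi\|_{\dot H^{-1}}\le N^{-1}\|P_N^\perp\varphi\|$, these give (b) and (c). ∎

In Sections 3–5 the data are deterministic and $p\ge2$.

## 3. The spatial defects

Fix $t$. We have $O(t)=\sum_l\nu_l\mathsf g_le_l$, with independent standard normal $\mathsf g_l$ and
$$\nu_l^2=\frac t{2\omega_l^2}-\frac{\sin2\omega_lt}{4\omega_l^3}\le\frac T{\omega_l^2}.$$
Put $b=P_N^\perp\bar u(t)$, $z=P_N^\perp O(t)$, and $w_\lambda=Z(t)-\lambda b$ for $0\le\lambda\le1$. Then $w_1=P_NZ(t)+z$.

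Since $\|\bar u(t)\|_{\dot H^1}\le D$ and $\sum_l\omega_l^{-2}|e_l(x)-e_l(x')|^2\le C|x-x'|$, we have
$$\|b\|\le D/N,\qquad \|w_\lambda(x)\|_p\le CD_p,\qquad\|w_\lambda(x)-w_\lambda(x')\|_p\le CD_p|x-x'|^{1/2}.\tag2$$

For $|l|>N$ one has $N\int_0^{1/N}|e^{i\pi ly}-1|^2dy\ge1$. So for a random function $\varphi$ with odd 2-periodic extension $\tilde\varphi$, Parseval's identity and Minkowski's inequality give
$$\|P_N^\perp\varphi\|_{p,L^2}^2\le N\int_0^{1/N}\!\!\int_0^2\|\tilde\varphi(x+y)-\tilde\varphi(x)\|_p^2\,dx\,dy.\tag3$$

Take $\varphi=F(w_0)$. By (2), the increment in (3) has norm at most $CD_pN^{-1/2}$ unless $[x,x+y]$ contains an integer. The exceptional $x$ have measure at most $2/N$, and for them the norm is at most $CD_p$. Hence $\|P_N^\perp F(w_0)\|_{p,L^2}\le CD_pN^{-1/2}$. This proves the bound on $\mathcal C_t(Z)$.

Now take $\varphi=f_z(\cdot,w_\lambda)e_k$. Its odd extension is $e_k$ times the even extension of $f_z(\cdot,w_\lambda)$. The increment in (3) therefore has norm at most $C(D_pN^{-1/2}+\min(1,k/N))$. Consequently
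$$\Gamma_\lambda:=\Big(\sum_k\omega_k^{-2}\big\|P_N^\perp\big(f_z(\cdot,w_\lambda)e_k\big)\big\|^2\Big)^{1/2}\quad\text{satisfies}\quad\|\Gamma_\lambda\|_p\le CD_pN^{-1/2}.\tag4$$
Note that $\Gamma_\lambda$ is the Hilbert–Schmidt norm of the map $\varphi\mapsto f_z(\cdot,w_\lambda)P_N^\perp\varphi$ from $L^2$ to $\dot H^{-1}$.

We split $\mathcal B_t(Z)$ into three parts. First,
$$\|F(w_0)-F(w_1)\|_{p,\dot H^{-1}}\le\|b\|\int_0^1\|\Gamma_\lambda\|_p\,d\lambda\le CD_p^2N^{-3/2}.$$

Second, let $\mathbb E_z$ integrate over $z$, which is independent of $P_NZ(t)$. Given $w_1$, the vector $f_z(\cdot,w_1)z'$ is centred Gaussian in $\dot H^{-1}$, with second moment at most $CN^{-2}\Gamma_1^2$. The Maurey–Pisier inequality and (4) give
$$\|F(w_1)-\mathbb E_zF(w_1)\|_{p,\dot H^{-1}}\le C\sqrt p\,N^{-1}\|\Gamma_1\|_p\le CD_p^2N^{-3/2}.$$

Third, $z(x)$ has variance $\varsigma^2(x)=\sum_{l>N}\nu_l^2(1-\cos2\omega_lx)$. The map $v\mapsto\mathbb Ef(x,y+\sqrt v\,\mathsf g)$ is $L/2$-Lipschitz. Hence
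$$\|\mathbb E_zF(w_1)-F_{N,t}(P_NZ(t))\|\le\tfrac L2\|\varsigma^2-\sigma_N^2(t)\|\le C\Big|\sum_{l>N}\nu_l^2-\frac t{2\pi^2N}\Big|+C\Big(\sum_{l>N}\nu_l^4\Big)^{1/2}\le CN^{-3/2}.$$
Adding the three estimates proves the bound on $\mathcal B_t(Z)$.

## 4. Estimates on small null squares

Extend $W$ to all positive times. Let
$$\Sigma=\{t>0,\ 0<x<1\},\qquad d(t,x)=\min(t,x,1-x),\qquad G(t,x)=f(x,Z(t,x)).$$
For $\phi\in C_c^\infty(\Sigma)$ put
$$\Lambda(\phi)=\iint\big(G\,\Box\phi-f_x(x,Z)\,\partial_x\phi\big)\,dt\,dx .$$

Consider a square $R=[\xi_R,\xi_R+\ell]\times[\eta_R,\eta_R+\ell]$ in the coordinates $\xi=t+x$, $\eta=t-x$. Let $q_R=(t_R,x_R)$ be its earliest corner. Call $R$ *admissible* if
$$t_R\le T\quad\text{and}\quad c_1d(q_R)\le\ell\le c_0d(q_R).$$
The constant $c_0=c_0(T)\le1$ is fixed in Lemma 5, and $c_1=c_1(c_0)>0$ in Section 5. Admissible squares lie in $\Sigma$.

On $R$ we use the coordinates $s=(\xi-\xi_R)/\ell$ and $r=(\eta-\eta_R)/\ell$ in $[0,1]$. Write
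$$Z(s,r)=\bar u(q_R)+\alpha_1(s)+\alpha_2(r)+\zeta+A_1(s)+A_2(r)+S(s,r).\tag5$$
The first three terms are d'Alembert's decomposition of $\bar u$, with $\alpha_i(0)=0$. The others are
$$\zeta=O(0,0),\qquad A_1(s)=O(s,0)-\zeta,\qquad A_2(r)=O(0,r)-\zeta,$$
and the rectangular increment $S$ of $O$. Put
$$a(s)=\frac{4t_R\ell s+\ell^2s^2}{16},\qquad \delta_R^2=\int_0^1\big(|\alpha_1'|^2+|\alpha_2'|^2\big),\qquad\theta_R^2=\delta_R^2+p\,t_R\ell .$$

### 4.1 Comparison with independent martingales

Let $\mathbb P_*$ be the law under which $\zeta,A_1,A_2,S$ are independent centred Gaussian, $\zeta$ has its true variance, $A_1$ and $A_2$ have covariance $a(s\wedge s')$, and $S$ is a Brownian sheet with covariance $\frac{\ell^2}8(s\wedge s')(r\wedge r')$.

**Lemma 5.** If $c_0$ is small enough, every measurable functional $Y$ of $O|_R$ satisfies $\|Y\|_{L^p(\mathbb P)}\le2\|Y\|_{L^{2p}(\mathbb P_*)}$.

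*Proof.* The variable $2O(q)$ is the odd 2-periodic extension of the noise, integrated over the backward light cone of $q$. Two such cones meet in area $\frac14(\xi\wedge\xi'+\eta\wedge\eta')_+^2$. The translates of $q'$ are $(\xi'+2n,\eta'-2n)$, and its reflections are $(\eta'+2n,\xi'-2n)$.

For $q,q'\in R$, both $\xi-\eta'$ and $\xi'-\eta$ lie in $(0,2)$. Summing over images therefore gives
$$\begin{aligned}16\,\mathbb E\,O(q)O(q')={}&(\xi\wedge\xi'+\eta\wedge\eta')^2+\sum_{n\ge1}\big[(\xi+\eta'-2n)_+^2+(\xi'+\eta-2n)_+^2\big]\\&-\sum_{n\ge1}\big[(\xi+\xi'-2n)_+^2+(\eta+\eta'-2n+2)_+^2\big].\end{aligned}$$
The first term, divided by 16, equals
$$t_R^2/4+a(s\wedge s')+a(r\wedge r')+\tfrac{\ell^2}8(s\wedge s')(r\wedge r').$$
At most $C$ other terms are nonzero. Each depends on just one coordinate of $q$ and one of $q'$, and its argument is at most $t+t'\le4t_R$.

It follows that $S$ has the stated law and is independent of $(\zeta,A_1,A_2)$. It also follows that
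$$\mathbb E\,\zeta A_i(s)=\int_0^sk_i,\qquad\mathbb EA_i(s)A_j(s')=\delta_{ij}\,a(s\wedge s')+\int_0^s\!\!\int_0^{s'}k_{ij},$$
with $|k_i|\le Ct_R\ell$ and $|k_{ij}|\le C\ell^2$. Moreover $a'\asymp t_R\ell$, and the Itô isometry gives
$$\operatorname{Var}\zeta=\frac12\int_0^{t_R}\min\big(x_R,1-x_R,\operatorname{dist}(t,\mathbb Z)\big)\,dt\asymp t_R\,d(q_R).$$
None of these constants depends on $c_0$ or $c_1$.

Consider the Gaussian process on $\mathbb R\oplus L^2\oplus L^2$ given by
$$(c,\varphi_1,\varphi_2)\mapsto \frac{c\,\zeta}{\sqrt{\operatorname{Var}\zeta}}+\sum_i\int\frac{\varphi_i}{\sqrt{a'}}\,dA_i .$$
Its covariance is $I$ under $\mathbb P_*$ and $I+\mathsf K$ under $\mathbb P$, where
$$\|\mathsf K\|_{HS}\le C\Big(\sqrt{\ell/d(q_R)}+\ell/t_R\Big)\le C\sqrt{c_0}.$$
Choose $c_0$ so that this is at most $1/2$. In an eigenbasis of $\mathsf K$, with eigenvalues $\lambda_i$, the two laws are $\bigotimes N(0,1)$ and $\bigotimes N(0,1+\lambda_i)$. Thus
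$$\mathbb E_*(d\mathbb P/d\mathbb P_*)^2=\prod_i(1-\lambda_i^2)^{-1/2}\le2 .$$
The Cauchy–Schwarz inequality finishes the proof. ∎

### 4.2 The key local estimate

**Lemma 6.** Let $R$ be admissible and put $\gamma_R=f_z(x_R,\bar u(q_R))$.

(i) For smooth $\psi$ supported in $[\frac14,\frac34]$ and each $r$,
$$\Big\|\int_0^1\psi'(s)G(s,r)\,ds\Big\|_p\le C\sqrt\ell\,D_p\|\psi\|_\infty .$$
The same holds with $s$ and $r$ exchanged.

(ii) For smooth $\phi$ supported in $\{(s,r)\in[\frac14,\frac34]^2\}$,
$$\|\Lambda(\phi)-\gamma_RW(\phi)\|_p\le C\theta_R^2\|\phi\|_\infty ,$$
where $W(\phi)=\iint\phi\,dW$.

*Proof.* Since $W(\phi)=\iint Z\,\Box\phi\,dt\,dx$, both quantities are functionals of $O|_R$. By Lemma 5 we may work under $\mathbb P_*$.

Write $\theta=\theta_R$. Doubling $p$ changes $\theta$ by at most a factor $\sqrt2$. We have $\ell\le\theta\le C\sqrt\ell D_p$. Every term of (5) except $\bar u(q_R)$ has $L^p$ norm at most $C\theta$.

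*Step 1: time reversal.* Let the forward filtration at $s$ be generated by $\zeta$, $A_2$, and $(A_1(s'),S(s',\cdot))$ for $s'\le s$. Define the backward filtration in the same way with $s'\ge s$. On $s\ge\frac14$ put
$$d\hat A_1=dA_1-\frac{a'}aA_1\,ds,\qquad d_s\hat S(s,r)=d_sS(s,r)-\frac{S(s,r)}s\,ds .$$
Equivalently, $d\hat A_1=a\,d(A_1/a)$ and $d_s\hat S=s\,d_s(S/s)$. By time inversion, $A_1/a$ is a Brownian motion in the time $1/a$, and $S/s$ is a Brownian sheet in $(1/s,r)$. So $d\hat A_1$ and $d\hat S$ are white noises for the backward filtration, with the same intensities as $dA_1$ and $dS$. Integrals against them are backward Itô integrals.

Let $Y$ be $A_1$ or $S(\cdot,r)$, with variance function $v$. Let $V$ be a continuous forward semimartingale that is adapted to both filtrations. A Stratonovich integral is the mean of the limits of left-point and right-point Riemann sums. Hence, for deterministic piecewise continuous $\psi$ vanishing on $[0,\frac14)$,
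$$2\int\psi V\circ dY=\int\psi V\,dY+\int\psi V\,d\hat Y+\int\psi V\,\frac{v'}v\,Y\,ds.\tag6$$
Here $v'\le Ct_R\ell$, and $v'/v\le8$ on $[\frac14,1]$. By (BDG) and Hölder's inequality, the $L^p$ norm of (6) is at most $C\theta\|\psi\|_\infty\sup_s\|V(s)\|_{2p}$.

Let $\Phi(s,z,y)$ be smooth, and fix $r$. Apply the Stratonovich chain rule to $\Phi(s,Z(s,r),S(s,r))$, using $d_sZ=\alpha_1'ds+dA_1+d_sS$. The bound on (6) gives
$$\Big\|\int\psi\,d_s\Phi(s,Z,S)\Big\|_p\le C\|\psi\|_\infty\sup_s\big(\|\Phi_s\|_p+\theta\|\Phi_z\|_{2p}+\theta\|\Phi_y\|_{2p}\big),\tag7$$
with the derivatives evaluated at $(s,Z,S)$. By symmetry, (7) also holds in the $r$ direction. Taking $\Phi=f(x(s,r),z)$ and integrating by parts proves (i).

*Step 2: the first null direction.* Put $h(s,r)=f_z(x,Z(s,r))-\gamma_R$. Then $|h|\le2L$ and $\|h\|_p\le C\theta$. Define
$$\Theta(s,r')=\int_{r'}^1\partial_r\phi\;h\,dr=-(\phi h)(s,r')-\int_{r'}^1\phi\,d_rh,$$
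$$\Theta_1(s)=\int_0^1\partial_r\phi\;hS\,dr=-\int_0^1\phi\,d_r(hS).$$
Apply (7) in the $r$ direction with $\Phi=f_z-\gamma_R$, and then with $\Phi=(f_z-\gamma_R)y$. Using $|f_{xz}|,|f_{zz}|\le L$, we obtain
$$\|\Theta(s,r')\|_p\le C\theta\|\phi\|_\infty,\qquad\|\Theta_1(s)\|_p\le C\theta^2\|\phi\|_\infty.\tag8$$

*Step 3: the second null direction.* Let
$$J=\int_0^1\Big(\int_0^1\partial_r\phi\;h\circ d_sZ\Big)dr,$$
and let $J'$ be the same expression with $s$ and $r$ exchanged. The chain rule gives
$$h\circ d_sZ=d_s(G-\gamma_RZ)-\tfrac\ell2f_x\,ds,\qquad h\circ d_rZ=d_r(G-\gamma_RZ)+\tfrac\ell2f_x\,dr .$$
Also $\Box=4\ell^{-2}\partial_s\partial_r$, $\partial_x=\ell^{-1}(\partial_s-\partial_r)$ and $dt\,dx=\frac12\ell^2ds\,dr$. Integration by parts therefore yields
$$\Lambda(\phi)-\gamma_R\iint Z\,\Box\phi\,dt\,dx=-(J+J').$$

Apply (6) for each $r$, and then the stochastic Fubini theorem, which is valid because $\partial_r\phi\,h$ is bounded. This gives
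$$\begin{aligned}2J={}&\int\Theta(s,0)\Big(2\alpha_1'+\frac{a'}aA_1\Big)ds+\int\Theta_1(s)\frac{ds}s\\&+\int\Theta(s,0)\,(dA_1+d\hat A_1)+\iint\Theta(s,r)\,\big(S(ds,dr)+\hat S(ds,dr)\big).\end{aligned}$$
The function $\Theta(s,\cdot)$ depends only on $\zeta$, $A_2$, $A_1(s)$ and $S(s,\cdot)$, so it is adapted to both filtrations. Both $\Theta$ and $\Theta_1$ vanish for $s<\frac14$.

Now use (8), with Hölder's inequality on the first line and (BDG) on the second. Each term has $L^p$ norm at most $C\theta^2\|\phi\|_\infty$. The same holds for $J'$, which proves (ii). ∎

## 5. The temporal defect

### 5.1 Summing the local estimates

Take a Whitney decomposition of $\Sigma$ into dyadic null squares. Subdivide each square a fixed number of times, dilate the pieces by a factor four, and keep those that meet $\{t\le T\}$. For a suitable $c_1$, this gives admissible squares $R$ with bounded overlap.

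It also gives a locally finite smooth partition of unity $(\chi_R)$ on $\Sigma\cap\{t\le T\}$, with $\chi_R\ge0$ supported in $[\frac14,\frac34]^2$ in the coordinates of $R$.

Squares of side $\ell$ lie in $\{d\le C\ell\}$, so there are at most $C/\ell$ of them. Null lines are transversal to $\partial\Sigma$, so each null line meets at most $C$ of them. We have $\bar u=\mathfrak a(\xi)-\mathfrak a(\eta)$ for a 2-periodic function $\mathfrak a$ with $\|\mathfrak a'\|_{L^2(0,2)}\le CD$. It follows that
$$\sum_{R\text{ of side }\ell}\delta_R^2\le C\ell D^2.\tag9$$

Write $G_k(t)=\langle G(t,\cdot),e_k\rangle$. In the next lemma, test functions are extended by zero to $\mathbb R$, and their derivatives are taken as distributions.

**Lemma 7.** (i) Let $g$ be the restriction of $G$ to a null segment in $\overline\Sigma$, parametrised by time $t$ in a closed interval $I\subset[0,T]$. If $\psi$ has bounded variation and is supported in $I$, then
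$$\Big\|\int_I g(t)\,\psi'(dt)\Big\|_p\le CD_p\|\psi\|_\infty .$$

(ii) Let $K$ be supported in $[0,T]$, with $K''$ a finite measure. Put $c_k=f(0,0)e_k'(0)-f(1,0)e_k'(1)$ and
$$\Lambda_k(K)=\int G_k(t)\,(K''+\omega_k^2K)(dt)-\int K(t)\big[\langle f_x(\cdot,Z(t)),e_k'\rangle+c_k\big]dt .$$
Then $\|\Lambda_k(K)\|_p\le CD_p^2\log(2k)\|K\|_\infty$.

*Proof.* Shrinking the support by a dilation and then mollifying does not increase the supremum norm. It approximates $\psi'$, respectively $K''$, weakly as measures. Since $G$ is continuous, Fatou's lemma reduces both claims to smooth test functions supported in the open interval.

(i) Write $\psi=\sum_R\chi_R\psi$ along the segment and apply Lemma 6(i). At most $C$ squares of each side occur, and $\sqrt\ell$ is summable over dyadic $\ell\le1$.

(ii) First let $\phi\in C_c^\infty((0,T)\times(0,1))$ satisfy $|\phi|\le\min(1,kx,k(1-x))$. Lemma 6(ii) gives
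$$\|\Lambda(\phi)\|_p\le\Big\|W\Big(\phi\sum_R\gamma_R\chi_R\Big)\Big\|_p+C\sum_R(\delta_R^2+p\,t_R\ell)\sup_R|\phi| .$$
The Wiener integral has a deterministic integrand bounded by $L$, so its norm is at most $C\sqrt p$.

Each square has either $t_R\le C\ell$ or $\min(x_R,1-x_R)\le C\ell$. In both cases $t_R\ell\sup_R|\phi|\le C\ell\min(1,k\ell)$. Using (9) and the count of squares, we get
$$\|\Lambda(\phi)\|_p\le C\sqrt p+C\sum_{\text{dyadic }\ell\le1}\big(\ell D^2+p\min(1,k\ell)\big)\le CD_p^2\log(2k).$$

Apply this, after normalisation, to $\phi=K(t)\vartheta_\varepsilon(x)e_k(x)$, where $\vartheta_\varepsilon$ is a standard cutoff at distance $\varepsilon$ from $\{0,1\}$. As $\varepsilon\to0$, we have $(\vartheta_\varepsilon e_k)'\to e_k'$ boundedly. Also $(\vartheta_\varepsilon e_k)''$ stays bounded in $L^1$ and converges weakly to the measure
$$-\omega_k^2e_k\,dx+e_k'(0)\delta_0-e_k'(1)\delta_1 .$$
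Since $G(t,0)=f(0,0)$ and $G(t,1)=f(1,0)$, it follows that $\Lambda(\phi)\to\Lambda_k(K)$ almost surely. Fatou's lemma completes the proof. ∎

### 5.2 The bound on $\mathcal A_m(Z)$

Let $m\ge1$. Since $E(-t)Be_k=(-\omega_k^{-1}\sin\omega_kt,\ \cos\omega_kt)\,e_k$, we have
$$\mathcal A_m(Z)^2=\sum_k\omega_k^{-2}|Q_k|^2,\qquad Q_k=\mathcal Q_m[e^{-i\omega_kt}G_k(t)].$$

**Modes with $\omega_k\tau\le1$.** Write $\omega=\omega_k$. On $[0,\tau]$ define
$$\kappa(t)=\frac1{2i\omega}\Big(t-\tau\frac{e^{2i\omega t}-1}{e^{2i\omega\tau}-1}\Big).$$
Then $\kappa(0)=\kappa(\tau)=0$ and $\kappa''-2i\omega\kappa'=-1$. Since $|\kappa''|=\omega\tau/\sin\omega\tau\le2$, we have $|\kappa|\le\tau^2$. Moreover
$$\kappa'(0)=\mu+\frac\tau2,\qquad\kappa'(\tau)=\mu-\frac\tau2,\qquad\mu=\frac{1-\omega\tau\cot\omega\tau}{2i\omega},\qquad|\mu|\le\omega\tau^2 .$$

Extend $\kappa$ periodically to $[0,t_m]$ and by zero elsewhere, and put $K_k=e^{-i\omega t}\kappa$. Counting the jumps of $\kappa'$ gives
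$$\int G_k\,(K_k''+\omega^2K_k)(dt)=Q_k+\mu\big(G_k(0)-e^{-i\omega t_m}G_k(t_m)\big).$$
Summing a geometric series gives $|\int K_k\,dt|\le\tau^3/\sin(\omega\tau/2)\le C\tau^2/\omega$. Also $|c_k|\le C\omega$. Hence
$$\frac{|Q_k|}{\omega_k}\le\frac{|\Lambda_k(K_k)|}{\omega_k}+C\tau^2\Big(\frac1k+|G_k(0)|+|G_k(t_m)|+\int_0^T\big|\langle f_x(\cdot,Z(t)),e_k'/\omega_k\rangle\big|\,dt\Big).$$

Take the $\ell^2$ norm over these $k$, and then the $L^p(\Omega)$ norm. For the first term, use Lemma 7(ii), Minkowski's inequality and $\sum_kk^{-2}\log^2(2k)<\infty$. For the others, use Bessel's inequality for the orthonormal systems $(e_k)$ and $(e_k'/\omega_k)$. The result is at most $C\tau^2D_p^2$.

**Modes with $\omega_k\tau>1$.** Let $\tilde G$ be the odd 2-periodic extension of $G$ in $x$, and put
$$q(y)=\mathcal Q_m[t\mapsto\tilde G(t,y-t)].$$
Then $\int_0^2q(y)e^{-i\omega_ky}dy=-i\sqrt2\,Q_k$. By Bessel's inequality,
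$$\sum_{\omega_k\tau>1}\omega_k^{-2}|Q_k|^2\le\tau^2\int_0^2|q(y)|^2dy.\tag{10}$$

Let $\psi(t)=t_j+\frac\tau2-t$ on $(t_j,t_{j+1})$ for $j<m$, and $\psi=0$ elsewhere. Then $|\psi|\le\tau/2$ and $\mathcal Q_m[g]=\int g\,\psi'(dt)$.

Cut $[0,t_m]$ at the times when $y-t\in\mathbb Z$. This gives at most $T+2$ intervals $I$, and for almost every $y$ no cut is at a grid time. In the interior of each $I$, the function $\tilde G(t,y-t)$ is, up to sign, the restriction of $G$ to a null segment.

The measures $(\psi1_I)'$ and $\psi'|_I$ differ by atoms of mass at most $\tau/2$ at the ends of $I$. Lemma 7(i) and the bound $\sup_{t,x}\|G(t,x)\|_p\le CD_p$ therefore give $\|q(y)\|_p\le C\tau D_p$. By (10) and Minkowski's inequality, these modes contribute at most $C\tau^2D_p$.

This completes the proof of Proposition 3, and hence of Theorem 1. ∎

## 6. Proof of Theorem 2

**Derivatives with respect to the noise.** Let $\mathcal Ig$ solve $\Box y=g$ with zero initial and boundary data. Then $\|\mathcal Ig(t)\|_{\dot H^{\gamma+1}}\le\int_0^t\|g\|_{\dot H^\gamma}$.

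The equation $u=Z+\mathcal IF(u)$ holds pathwise in $C([0,T]\times[0,1])$. Its linearisation is an invertible Volterra equation, so $u$ is a $C^2$ function of $Z$. The first two derivatives in a direction $\varphi$ solve
$$y_1=\varphi+\mathcal I(f_zy_1),\qquad y_2=\mathcal I(f_zy_2+f_{zz}y_1^2).$$
Here and below $f_z$ and $f_{zz}$ are evaluated at $(x,u(t,x))$. By Gronwall's lemma, $y_1$ and $y_2$ are bounded by deterministic constants depending on $\|\varphi\|_\infty$.

Let $\mathfrak p$ solve the adjoint problem
$$\Box\mathfrak p=f_z\mathfrak p,\qquad\mathfrak p|_{x=0,1}=0,\qquad\mathfrak p(T)=0,\qquad\partial_t\mathfrak p(T)=-e_j .$$
It is continuous and bounded by a deterministic constant, and $\mathfrak p(t)/(T-t)\to e_j$ in $L^2$ as $t\uparrow T$. If $\varphi(T)=0$, duality gives the derivatives of $Y=Y_j$:
$$\partial_\varphi Y=\iint\mathfrak p\,f_z\,\varphi\,dt\,dx,\qquad\partial_\varphi^2Y=\iint\mathfrak p\,f_{zz}\,y_1^2\,dt\,dx.\tag{11}$$

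**A lower bound for conditional variances.** We use directions $\varphi=g(t)e_k$ with $g\in C_c^\infty(0,T)$. For $h=\Box\varphi$, the Itô isometry gives
$$\mathbb E[W(h)X^{\rm lin}(t)]=(\varphi(t),\partial_t\varphi(t)).\tag{12}$$
Let $|h|$ be the space-time $L^2$ norm. By (12), $Z-|h|^{-2}W(h)\varphi$ is independent of $W(h)$.

Suppose the functions $h_i=\Box\varphi_i$ are mutually orthogonal. Suppose $\mathcal G$ is generated by Wiener integrals uncorrelated with all $W(h_i)$. One-dimensional Gaussian integration by parts gives
$$\mathbb E[YW(h_i)|\mathcal G]=\mathbb E[\partial_{\varphi_i}Y|\mathcal G],\qquad\mathbb E\big[Y(W(h_i)^2-|h_i|^2)\big|\mathcal G\big]=\mathbb E[\partial^2_{\varphi_i}Y|\mathcal G].$$
Bessel's inequality, applied conditionally on $\mathcal G$, yields
$$\|Y-\mathbb E[Y|\mathcal G]\|_2^2\ge\sum_i\frac{\|\mathbb E[\partial_{\varphi_i}^nY|\mathcal G]\|_2^2}{n!\,|h_i|^{2n}},\qquad n=1,2.\tag{13}$$

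We need two further facts.

* The laws of $u$ and $Z$ are equivalent, by the proof of Lemma 4. So $u(T,x)$ has full support in $\mathbb R$ for each $x\in(0,1)$.
* The operators $\mathbb E[\cdot|\mathcal T_M]$ and $\mathbb E[\cdot|\mathcal S_N]$ converge strongly to the identity on $L^2(\sigma(W))$.

For $\mathcal S_N$, the second fact is martingale convergence. For $\mathcal T_M$, the Wiener integrals of $1_{[t_m,t_{m+1}]}(t)\cos(\omega_k(t-t_m))e_k$ are $\mathcal T_M$-measurable. So every Wiener integral is an $L^2$ limit of $\mathcal T_M$-measurable variables. The same then holds for bounded continuous functions of finitely many Wiener integrals, and these are dense.

**Proof of (a).** Take $j=1$. With positive probability, $f_z(\cdot,u(T))e_1\neq0$. Dividing by $T-t$ and letting $t\uparrow T$, we see that for some $k$ the bounded continuous process
$$b(t)=\langle f_z(\cdot,u(t))\mathfrak p(t),e_k\rangle$$
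satisfies $\int_0^T\|b(t)\|_2^2\,dt>0$.

Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$, and put $\varphi_m=\chi((t-t_m)/\tau)e_k$ for $m<M$. The $h_m$ have disjoint supports, and $|h_m|^2\le C\tau^{-3}$. By (12), each $W(h_m)$ is uncorrelated with the generators of $\mathcal T_M$. By (11),
$$\partial_{\varphi_m}Y=\tau\int_0^1\chi(r)\,b(t_m+\tau r)\,dr .$$
The map $t\mapsto b(t)$ is continuous into $L^2(\Omega)$, so its range is compact. Hence $\|\mathbb E[\partial_{\varphi_m}Y|\mathcal T_M]\|_2=\tau(\|b(t_m)\|_2+o(1))$, uniformly in $m$. Now (13) with $n=1$ gives
$$\|Y-\mathbb E[Y|\mathcal T_M]\|_2^2\ge c\,\tau^4\Big(\int_0^T\|b(t)\|_2^2\,dt+o(1)\Big).$$

**Proof of (b).** Choose $j$ such that $\langle f_{zz}(\cdot,u(T)),e_j\rangle\ne0$ with positive probability. As before, the continuous map $t\mapsto b(t)=\langle f_{zz}(\cdot,u(t)),\mathfrak p(t)\rangle\in L^2(\Omega)$ is not identically zero. So there is $\chi\in C_c^\infty(0,T)$ such that $\Xi=\frac12\int\chi^2b\,dt$ satisfies $\|\Xi\|_2>0$.

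Put $\varphi_k=\chi(t)\sin(\omega_kt)e_k$. The functions
$$h_k=\big(\chi''\sin\omega_kt+2\omega_k\chi'\cos\omega_kt\big)e_k$$
are orthogonal, and $|h_k|\le Ck$. For $k>N$, (12) shows that $W(h_k)$ is uncorrelated with the generators of $\mathcal S_N$.

As $k\to\infty$, the function $f_z(\cdot,u(t))e_k$ tends to zero weakly in $L^2$, and hence strongly in $\dot H^{-1}$. By Gronwall's lemma and dominated convergence, $\sup_t\|y_1-\varphi_k\|\to0$. By the Riemann–Lebesgue lemma, $\varphi_k^2\to\chi^2/2$ weakly. So (11) gives $\partial^2_{\varphi_k}Y\to\Xi$ boundedly, and thus in $L^2(\Omega)$.

Consequently $\|\mathbb E[\partial_{\varphi_k}^2Y|\mathcal S_N]\|_2\ge\frac12\|\Xi\|_2$ for all large $N$ and all $k>N$. Now (13) with $n=2$ gives
$$\|Y-\mathbb E[Y|\mathcal S_N]\|_2^2\ge c\sum_{k>N}k^{-4}\ge c'N^{-3}.\qquad∎$$
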